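# Event Study Designs with Unknown Dynamics: Reflection and the Price of Robustness

Claude

*Autonomous unpublished manuscript*

**Abstract.** The best estimator in a staggered event study depends on how untreated outcomes deviate from the two-way fixed effects model, which researchers do not know. We determine the cost of not knowing. One explicit estimator, which imputes from the mirror image of the pre-treatment path, has worst-case mean squared error at most twice that of the best estimator that knows the deviation process. The bound holds in finite samples, for every complete staggered panel and every estimand. It covers any mixture of transitory, autoregressive, long-memory and permanent shocks with dynamics common to all units, together with parallel-trend violations of any size measured in levels or first differences. No estimator, linear or not, has a better guarantee, and the standard estimators can lose a factor proportional to the number of periods. For long pre-periods we also find the exact cost when violations may be smooth up to any given order. At the second order it is $4+2\sqrt2$.

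## 1 Introduction

Every event study compares outcomes after treatment with a baseline taken before it. The leading heterogeneity-robust estimators choose this baseline in opposite ways. Borusyak, Jaravel and Spiess (2024, henceforth BJS) average all pre-treatment periods and prove efficiency under spherical errors. Callaway and Sant'Anna (2021), Sun and Abraham (2021) and de Chaisemartin and D'Haultfœuille (2024) use the last pre-treatment period, and Harmon (2023) shows that a version of this choice is efficient under random-walk errors. The baseline also governs the bias when trends are not parallel, and BJS show that no robust estimator is always the least biased. In this paper, we ask how close a single estimator can come to the optimum in all of these situations at once. We find the exact answer and an estimator that attains it.

The estimator differs from existing ones only in its baseline. For a unit $i$ first treated at date $e$, the baseline for period $t\ge e$ is

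$$B_i(e,t)=\frac1{e-1}\sum_{s=1}^{e-1}Y_{i,\max\{s,\;2e-1-t\}}.\tag{1}$$

The date $2e-1-t$ is the mirror image of $t$ around the onset of treatment. Thus (1) is the pre-treatment average, with every outcome before the mirror date replaced by the outcome at that date. It equals the last pre-treatment outcome on impact and the full pre-treatment mean at long horizons.

In Section 2 we set up a framework that treats serial correlation and violations of parallel trends together. An estimator is judged by its regret: its worst-case mean squared error (MSE) relative to that of an oracle who knows the size and dynamics of the deviations. In Section 3 we show that existing estimators have unbounded regret, as does any baseline that is the same at all horizons.

Section 4 contains the main results. First, the reflection estimator built on (1) has regret at most two, whatever the numbers of units and periods, the cohort sizes and the estimand. Second, no estimator has a smaller guarantee, including estimators that pre-test or learn the covariance from the data. Third, we allow for smooth violations, such as differential trends, and compute the exact price for every order of smoothness when the pre-period is long. Section 5 illustrates the magnitudes.

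Our analysis has three limitations. The panel must be complete. The dynamics must be common across units up to known weights, although we show that some restriction of this kind is necessary. Finally, our lower bounds rely on the possibility that parallel trends fails. If it holds exactly and there are enough units to estimate the covariance, full efficiency is attainable, and Section 4.3 shows how to combine it with our guarantee.

Our paper contributes to the literature on efficient event studies. Feasible generalized least squares (GLS) for panels goes back to Kiefer (1980) and Hansen (2007). Chen, Sant'Anna and Xie (2025) attain the semiparametric bound, and Chaudhuri (2026) optimizes within a working covariance model. These last two results require exact parallel trends, a fixed number of periods and a growing number of units. Theorem 1 requires none of the three. Under a known bound on violations, optimal procedures follow from Donoho (1994), Armstrong and Kolesár (2018) and Rambachan and Roth (2023). Armstrong, Kline and Sun (2025) use the same kind of regret to adapt to a bias of unknown size, and Igarashi (2026) selects the length of the pre-period by MSE. To our knowledge, no earlier estimator has been shown to have bounded regret uniformly over designs and error dynamics.

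Several ingredients have precedents. Symmetric differencing around a single selection date was used to remove selection bias by Ashenfelter and Card (1985) and Heckman and Robb (1985); see also Chabé-Ferret (2015). Arkhangelsky and Samkov (2024) give a sequential representation of the BJS estimator. Our factor of two has the same origin as the nearest-neighbor bound of Cover and Hart (1967). Extension of functions by reflection is classical (Hestenes 1941), and the constants in Theorem 3 are closely related to the minimal norms of Sobolev extension operators studied by Burenkov and Gorbunov (1997) and Kalyabin (2002). Our proof requires one operator on sequences that is optimal for all orders of differencing simultaneously.

## 2 Setting

We observe units $i=1,\dots,n$ in periods $t=1,\dots,T$. Unit $i$ has a fixed event date $E_i\in\{2,\dots,T,\infty\}$, and $D_{it}=\mathbf 1[t\ge E_i]$. Outcomes satisfy

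$$Y_{it}=\alpha_i+X_i'\beta_t+D_{it}\tau_{it}+u_{it},\tag{2}$$

where $X_i$ is known and $\alpha_i$, $\beta_t$, $\tau_{it}$ are unrestricted. The two-way fixed effects model has $X_i=1$. Known heteroskedasticity across units is handled by dividing $Y_{it}$ and $X_i$ by the unit's scale.

**Estimation Target.** $\tau_w=\sum_{it:\,D_{it}=1}w_{it}\tau_{it}$, for any pre-specified weights $w_{it}$.

**Assumption 1 (Design).** *The panel is complete, and the vectors $X_i$ of never-treated units span $\mathbb R^{\dim X_i}$.*

With $X_i=1$ this asks for one unit that stays untreated, so periods in which everyone is treated are dropped. Cohorts may be singletons.

For an array $v$ with rows $v_i\in\mathbb R^T$, write $v'u=\sum_{it}v_{it}u_{it}$ and $\|v\|_\Sigma^2=\sum_iv_i'\Sigma v_i$, where $\Sigma$ is positive semidefinite.

**Assumption 2 (Bounded deviations).** *$\mathbb E[(v'u)^2]\le\|v\|_\Sigma^2$ for every $v$; that is, $\mathbb E[uu']\preceq I_n\otimes\Sigma$.*

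This assumption does not require $u$ to have mean zero. The leading case is

$$u=\varepsilon+\delta,\qquad \mathbb E[\varepsilon]=0,\qquad \mathrm{Var}[\varepsilon]=I_n\otimes\Sigma^\varepsilon,\qquad \delta\delta'\preceq I_n\otimes\Psi,\tag{3}$$

where $\delta$ is a non-random violation of parallel trends or of no anticipation. Assumption 2 then holds with $\Sigma=\Sigma^\varepsilon+\Psi$. For invertible $\Psi$, the condition on $\delta$ reads $\sum_i\delta_i'\Psi^{-1}\delta_i\le1$. Taking $\Psi=M^2I$ bounds the sum of squared violations by $M^2$. Taking $\Psi$ to be $M^2$ times the covariance of a random walk bounds the sum of their squared first differences.

Call a vector in $\mathbb R^T$ a *contrast* if its entries sum to zero. Because of the unit effects, only the quadratic form of $\Sigma$ on contrasts will matter.

**Assumption 3 (Unknown dynamics).** *$\Sigma$ belongs to the class $\mathcal C$ of matrices whose quadratic form on contrasts lies in the closed convex cone generated by stationary AR(1) covariances with coefficients $\rho\in(0,1)$.*

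The class contains white noise ($\rho\to0$), the random walk ($\rho\to1$), and all sums of such components with arbitrary variances. It also contains long-memory fractional noise, which is a mixture of AR(1) processes. The researcher knows neither the mixture nor its scale.

We call a linear estimator $v'Y$ *robust*, and write $v\in\mathcal V$, if it equals $\tau_w$ whenever $u=0$. Equivalently,

$$v_{it}=w_{it}\ \text{ if } D_{it}=1,\qquad \sum_tv_{it}=0\ \text{ for all } i,\qquad\sum_iv_{it}X_i=0\ \text{ for all } t.$$

Let $V^*(\Sigma)=\min_{v\in\mathcal V}\|v\|^2_\Sigma$ be the GLS variance. The *risk* of an arbitrary estimator at $\Sigma$ is its largest MSE over all parameters in (2) and all distributions satisfying Assumption 2. For $v\in\mathcal V$ the risk is $\|v\|_\Sigma^2$.

**Proposition 1.** *Under Assumption 1, the smallest risk at $\Sigma$ among all estimators is $V^*(\Sigma)$.*

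All proofs are in Appendix B. The *regret* of an estimator over a class of matrices is the smallest $R$ such that its risk is at most $R\,V^*(\Sigma)$ for every $\Sigma$ in the class. The class is $\mathcal C$ unless stated otherwise.

## 3 Challenges Pertaining to Existing Estimators

The difficulty is visible without staggering. In the *simple design*, $X_i=1$ and all treated units adopt together, with $L$ periods before adoption and $H$ periods from adoption on. The estimand puts weight $w_h$ on the average effect at horizon $h=0,\dots,H-1$. The *impact effect* puts all weight on $h=0$, and the *average effect* has $w_h=1/H$.

**Proposition 2.** *Consider the simple design with $H=L$.*

1. *The BJS imputation estimator of the impact effect has regret at least $L/3$.*
2. *The estimator of the average effect based on the last pre-treatment period has regret at least $L/2$.*
3. *Any difference-in-differences estimator that uses one fixed weighted average of pre-treatment periods at all horizons has regret at least $\sqrt{L/8}$ for one of these two estimands.*

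Estimating the covariance does not remove the problem. A violation shared by the members of a cohort leaves the within-cohort covariance unchanged. With spherical noise, feasible GLS therefore converges to the imputation weights, and it inherits their sensitivity to violations that are bounded in first differences.

## 4 Reflection-Based Estimation

We first present the estimator and its guarantee and show that the guarantee cannot be improved. We then turn to inference and to smoother violations.

### 4.1 Near-Efficient Estimation

**Theorem 1 (Reflection estimator).** *Under Assumption 1, construct $\hat\tau_w^{\rm ref}$ as follows.*

1. *For each period $t$, set $\hat Y_{it}(0)=Y_{it}$ for the units untreated at $t$.*
2. *Go through the event dates $e\le t$ from the latest to the earliest. Among units with $E_j>e$, regress $\hat Y_{jt}(0)-B_j(e,t)$ on $X_j$ by OLS, with $B$ as in (1), and call the coefficient $\hat\gamma_{et}$. For units with $E_i=e$, set $\hat Y_{it}(0)=B_i(e,t)+X_i'\hat\gamma_{et}$.*
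3. *Set $\hat\tau_w^{\rm ref}=\sum_{it:\,D_{it}=1}w_{it}\,(Y_{it}-\hat Y_{it}(0))$.*

*This is a robust linear estimator, and its weights $v^{\rm ref}$ satisfy*

$$\|v^{\rm ref}\|_\Sigma^2\le2\,\|v\|_\Sigma^2\qquad\text{for all }v\in\mathcal V\text{ and all }\Sigma\in\mathcal C.\tag{4}$$

*In particular, under Assumptions 1–3 its MSE is at most $2V^*(\Sigma)$.*

With $X_i=1$, the regression in step 2 is a simple mean. There are no tuning parameters, and the imputed values do not depend on the estimand. Replacing (1) by the pre-treatment mean in the same three steps gives the BJS estimator. Replacing it by the last pre-treatment outcome gives Harmon's.

In model (3) with $\Sigma^\varepsilon,\Psi\in\mathcal C$, inequality (4) applies to each matrix separately. Compared with *any* robust linear estimator, reflection has at most $\sqrt2$ times the standard deviation and at most $\sqrt2$ times the worst-case bias. The guarantee also degrades gradually outside the model. If the error covariance lies between $I_n\otimes\Sigma$ and $\kappa I_n\otimes\Sigma$ for some $\Sigma\in\mathcal C$, the variance is at most $2\kappa$ times that of GLS.

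For intuition, consider a stationary Gaussian AR(1) process. Given its present value, the future and the time-reversed past are independent and identically distributed. Forecasting one by the other therefore has twice the optimal error variance, whatever the value of $\rho$. The proof must overcome two obstacles to this argument. The pre-period may be much shorter than the horizon, which the averaging in (1) handles. And control units become treated, which we handle by showing that every staggered design splits into orthogonal before-and-after problems.

### 4.2 Lower Bounds for All Estimators

Our lower bounds come from one inequality.

**Proposition 3.** *If an estimator has regret $R<\infty$ over the nonnegative multiples of $\Sigma^1$ and of $\Sigma^2$, then*

$$V^*(\Sigma^1+\Sigma^2)\le R\,\big[V^*(\Sigma^1)+V^*(\Sigma^2)\big].$$

The proof uses two non-random violations of parallel trends that generate the same data. The bound remains valid when both are accompanied by Gaussian noise with known covariance, so it is not removed by a large sample.

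**Theorem 2 (Optimality of the constant).** *In the simple design:*

1. *For the discounted effect $w_h=(1-\rho)\rho^h$ with fixed $\rho\in(0,1)$, every estimator has regret at least $1+\rho-o(1)$ as $L,H\to\infty$.*
2. *For the average effect, every estimator has regret at least $1+\sqrt3/2-o(1)$ as $H\to\infty$ and $L/H\to\infty$.*

*Hence the supremum, over designs and estimands, of the smallest attainable regret is exactly $2$.*

The second bound is about $1.87$, so the constant is nearly sharp for the most familiar estimand.

The proof of Proposition 3 applies equally to $nT\times nT$ matrices, and it explains why we restrict heteroskedasticity. Take two periods, one treated unit and two controls, and suppose deviations are confined to one of the controls. An oracle who knows which one has zero risk, while the sum of the two models has positive GLS variance. No finite regret is then possible.

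### 4.3 Inference and Efficiency under Exact Parallel Trends

Since $\hat\tau^{\rm ref}_w$ is linear and robust, the asymptotic results and conservative standard errors of BJS apply to it under exact parallel trends and their conditions on the weights. We now consider the usual normal approximation, in which $\varepsilon$ in (3) is Gaussian, $\Sigma^\varepsilon$ is known, and $\Sigma^\varepsilon,\Psi\in\mathcal C$. Let $Z$ be standard normal and fix a significance level $a<1/2$.

**Corollary 1 (Confidence intervals).** *For $v\in\mathcal V$, let $\chi(v)$ be the $1-a$ quantile of $\big|\,\|v\|_\Psi+\|v\|_{\Sigma^\varepsilon}Z\,\big|$. The interval $v'Y\pm\chi(v)$ has coverage at least $1-a$, and $\chi(v^{\rm ref})\le\sqrt2\,\min_{v\in\mathcal V}\chi(v)$.*

A sensitivity analysis over $\Psi$ can thus keep one point estimate throughout. We can also recover almost all of the efficiency of GLS by limited translation, in the spirit of Efron and Morris (1971). Let $\hat\tau^{\rm GLS}_w$ be the GLS estimator for $\Sigma^\varepsilon$ and let $s^2=\mathrm{Var}[\hat\tau^{\rm ref}_w-\hat\tau^{\rm GLS}_w]$.

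**Corollary 2 (Combination with GLS).** *Let $\hat\tau^c_w$ be the point of the interval $\hat\tau^{\rm ref}_w\pm cs$ closest to $\hat\tau^{\rm GLS}_w$. If $\delta=0$, its MSE is at most $\{1+\mathbb E[(|Z|-c)_+^2]\}\,V^*(\Sigma^\varepsilon)$. For every $\Psi\in\mathcal C$ and every $\delta$ satisfying (3), its root MSE is at most*

$$\sqrt{2V^*(\Sigma^\varepsilon+\Psi)}+c\sqrt{V^*(\Sigma^\varepsilon)}.$$

With $c=2$, the loss under exact parallel trends is below $1.2\%$ in every design. When the violation dominates the noise, the bound returns to the factor of two.

### 4.4 Smooth Violations of Parallel Trends

Researchers often worry about differential trends and bound second differences of the violation (Rambachan and Roth 2023). Let $\Omega_m$ be the covariance of $m$-fold partial sums of unit-variance white noise, so that $\Omega_0=I$ and $\Omega_1$ is the random walk. Taking $\Psi=M^2\Omega_m$ bounds the sum of squared $m$th differences.

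Let $\mathcal C_k$ be the convex cone generated by $\mathcal C$, by $\Omega_0,\dots,\Omega_k$, and by the matrices $pp'$ with $p_t$ a polynomial in $t$ of degree below $k$. Then $\mathcal C_1=\mathcal C$. The class $\mathcal C_2$ adds unit-specific linear trends of any size and violations bounded in second differences.

Define $k\times k$ matrices, indexed by $l,m=0,\dots,k-1$, and a constant:

$$P_{lm}=\frac1{\sin\frac{\pi(l+m+1)}{2k}},\qquad S=\mathrm{diag}\big((-1)^l\big),\qquad R_k=1+\max_{x\ne0}\frac{x'SPSx}{x'Px}.$$

The first values are $R_1=2$, $R_2=4+2\sqrt2\approx6.83$ and $R_3=18+12\sqrt2\approx34.97$.

**Theorem 3 (Exact price of unknown smoothness).** *Fix $k\ge1$ and $\eta>0$.*

1. *For every $H$ there is $L_0$ with the following property. If Assumption 1 holds and every treated unit has at least $L_0$ untreated and at most $H$ treated periods, then the steps of Theorem 1, with a suitable baseline, have regret at most $R_k+\eta$ over $\mathcal C_k$ for every estimand.*
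2. *There are $H$ and weights $w_h$ such that, in the simple design with any sufficiently large $L$, every estimator has regret at least $R_k-\eta$ over $\mathcal C_k$.*

Being agnostic about trends thus raises the guarantee on root MSE from $1.41$ to $2.61$ times the oracle's. Unlike Theorem 1, this result needs a long pre-period.

**Proposition 4.** *In the simple design with $L\ge2$, every estimator of the average effect has regret at least $1+3H(L+H)/(L^2-1)$ over $\mathcal C_2$.*

When the horizon is much longer than the pre-period, the researcher must therefore take a stand on differential trends.

## 5 Illustration

Table 1 reports exact risk ratios in the simple design with two years of monthly data on each side of adoption. They follow from formula (5) below and do not depend on the numbers of treated and control units. Each entry is both a relative variance and a relative worst-case squared bias.

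**Table 1: Risk Relative to the Oracle, $L=H=24$**

| Estimand | Deviation | Imputation | Last period | Reflection |
|---|---|---|---|---|
| Impact | White noise | 1.00 | 1.92 | 1.92 |
| Impact | Random walk | 8.51 | 1.00 | 1.00 |
| Average | White noise | 1.00 | 12.50 | 1.17 |
| Average | Random walk | 1.88 | 1.00 | 1.51 |

Each standard estimator is optimal in two rows and far from optimal in another. Reflection stays below two in every row.

## 6 Conclusion

We have shown that not knowing the persistence of errors, or the size and roughness of parallel-trend violations, costs a factor of exactly two in worst-case MSE. A change of baseline attains this factor in every complete staggered panel. Allowing for smoother violations raises the price to explicit larger constants, provided the pre-period is long. Whether comparable guarantees hold in incomplete panels, or when treatment can switch off, remains open.

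## A Details and Additional Results

### A.1 Reduction to a Single Series

Fix an event date $e$. Put $L=e-1$ and $H=T-e+1$, and index periods by $j=t-e\in\{-L,\dots,H-1\}$. Given $w\in\mathbb R^H$, a contrast $v\in\mathbb R^T$ is *admissible* if $v_h=w_h$ for all $h\ge0$.

A *baseline* assigns to each horizon $h$ a linear combination $B_h$ of the pre-treatment values of a series $(y_j)$, with coefficients summing to one. It defines an admissible vector $\tilde v$ through $\tilde v'y=\sum_hw_h(y_h-B_h)$. Conversely, every linear map from $w$ to admissible vectors arises from a baseline.

**Lemma A1.** *Run the steps of Theorem 1 with any baseline for each event date.*

1. *The resulting estimator is linear and robust.*
2. *Suppose that, for every event date and every $w$, the baseline satisfies $\tilde v'\Sigma\tilde v\le R\,v'\Sigma v$ for all admissible $v$. Then the estimator has risk at most $R\,V^*(\Sigma)$.*
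3. *In the simple design with $n_1$ treated and $n_0$ control units, $V^*(\Sigma)$ equals $1/n_1+1/n_0$ times the minimum of $v'\Sigma v$ over admissible $v$.*

The factor in part 3 cancels from all ratios, and we omit it below.

### A.2 Variance Formulas

Extend vectors by zero to all of $\mathbb Z$. Write $\Delta a_j=a_{j+1}-a_j$, $\|a\|^2=\sum_ja_j^2$ and $\|a\|_+^2=\sum_{j\ge0}a_j^2$.

For a contrast $v$, define the tail sums $W_j=\sum_{s\ge j}v_s$. Then $v=-\Delta W$ and $v'y=\sum_jW_j(y_j-y_{j-1})$. For admissible $v$, the values $W_j$ with $j\ge0$ are determined by $w$, and $W_j=0$ for $j\le-L$. We have

$$v'\Omega_0v=\|\Delta W\|^2,\qquad v'\Omega_1v=\|W\|^2.\tag{5}$$

The minima over admissible $v$ are $\|w\|^2+W_0^2/L$ and $\|W\|_+^2$, respectively.

For $\rho\in(0,1)$ put $r=1-\rho$ and $\lambda=r^2/\rho$. The AR(1) spectral density is proportional to $1/(d+\lambda)$, where $d(\omega)=2-2\cos\omega$. With hats denoting Fourier transforms, the variance of a contrast is therefore proportional to

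$$Q(W)=\frac1{2\pi}\int_{-\pi}^{\pi}\frac{d\,|\hat W|^2}{d+\lambda}\,\mathrm d\omega.$$

The first part of the next lemma writes $Q$ as a quadratic $K$-functional (Bergh and Löfström 1976).

**Lemma A2.**

1. *For $W\in\ell^2(\mathbb Z)$, $Q(W)=\min_{U\in\ell^2}J(W,U)$, where $J(W,U)=\|W-U\|^2+\lambda^{-1}\|\Delta U\|^2$.*
2. *For square-summable $(x_j)_{j\ge0}$, $\sum_{j\ge0}\big[(\Delta x_j)^2+\lambda x_{j+1}^2\big]\ge rx_0^2$. Equivalently, $\|x\|_+^2+\lambda^{-1}\|\Delta x\|_+^2\ge x_0^2/r$. Equality holds for $x_j=x_0\rho^j$.*

We split $J=J_++J_-$ into the terms with index $j\ge0$ and those with index $j<0$.

### A.3 Reflection of Higher Order

Write $\mu^2=R_k-1$. For functions on $(0,\infty)$, $\|\cdot\|$ denotes the $L^2$ norm.

**Lemma A3.** *There is a linear map $\mathcal E$ from finitely supported sequences $(a_j)_{j\ge0}$ to $\ell^2(\mathbb Z)$ such that $\mathcal Ea=a$ on $j\ge0$ and*

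$$\|\Delta^l\mathcal Ea\|^2\le R_k\|\Delta^la\|_+^2,\qquad l=0,\dots,k.$$

**Lemma A4.** *For $x\in\mathbb R^k$, let $G(x)$ be the minimum of $\|F\|^2+\|F^{(k)}\|^2$ over functions $F$ on $[0,\infty)$ with $F^{(l)}(0)=x_l$ for $l<k$. Then $G$ is a positive definite quadratic form and $\max_{x\ne0}G(Sx)/G(x)=\mu^2$.*

Both lemmas are used with the *Poisson transform* $A(t)=\sum_{j\ge0}a_jp_j(t)$ of a finitely supported sequence, where $p_j(t)=e^{-t}t^j/j!$. With $p_{-1}=0$ we have $p_j'=p_{j-1}-p_j$, $\sum_jp_j=1$ and $\int p_j=1$. Hence $A^{(l)}$ is the transform of $\Delta^la$, and Jensen's inequality gives

$$A^{(l)}(0)=\Delta^la_0,\qquad\|A^{(l)}\|\le\|\Delta^la\|_+.\tag{6}$$

## B Proofs

### B.1 Proofs of Results from the Main Text

Let $\mathcal M$ be the linear space of arrays $\alpha_i+X_i'\beta_t+D_{it}\tau_{it}$. The set $\mathcal V$ is nonempty by Lemma A1 and is a translate of $\mathcal M^\perp$. So if $v$ attains $V^*(\Sigma)$, the first-order condition gives

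$$f=(I_n\otimes\Sigma)v\in\mathcal M,\quad\text{and the value of }\tau_w\text{ at }f\text{ is }v'f=V^*(\Sigma).\tag{7}$$

For any $v$ and $\Sigma$, the Cauchy–Schwarz inequality shows that the non-random deviations $u=\pm(I_n\otimes\Sigma)v$ satisfy Assumption 2 with the matrix $\|v\|_\Sigma^2\,\Sigma$.

**Proof of Proposition 1.** GLS has risk $V^*=V^*(\Sigma)$, so suppose $V^*>0$ and take $f$ from (7). Consider the mean $f/\sqrt{V^*}$ with $u=-f/\sqrt{V^*}$, and the same scenario with both signs reversed. Both satisfy Assumption 2 and produce $Y=0$. Their targets are $\pm\sqrt{V^*}$, so any estimator has MSE at least $V^*$ in one of them. ∎

**Proof of Proposition 2.** Let the baseline be $\sum_{j=0}^{L-1}c_jy_{-1-j}$, and put $C_j=\sum_{s\ge j}c_s$, so that $C_0=1$. By (5), the risk ratio for the impact effect at $\Omega_1$ is $\|C\|_+^2$. For the average effect at $\Omega_0$ it is $(1+L\|c\|^2)/2$.

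For $c_j=1/L$, the first ratio is $\sum_{j<L}(1-j/L)^2\ge L/3$. For the last-period baseline, the second is $(1+L)/2$. In general,

$$1=\sum_{j\ge0}c_j(C_j+C_{j+1})\le2\|c\|\,\|C\|_+,$$

so the product of the two ratios is at least $L/8$. ∎

**Proof of Theorem 1.** Inequality (4) is linear in $\Sigma$ and is preserved under limits, so it suffices to treat one AR(1) covariance. By Lemma A1, it suffices to treat a single series.

Put $\theta_j=(1-j/L)_+$. The baseline (1) satisfies $B_0=y_{-1}$ and $B_h-B_{h-1}=-\theta_h(y_{-h}-y_{-h-1})$ for $h\ge1$. Its tail sums are therefore

$$\tilde W_j=W_j,\qquad\tilde W_{-j}=\theta_jW_j\qquad(j\ge0),$$

where $W$ denotes the tail sums of any admissible vector. Fix $U\in\ell^2$. By Lemma A2, it is enough to find $\tilde U$ with $J(\tilde W,\tilde U)\le2J(W,U)$.

*Step 1: a lower bound for the competitor.* Since $W_j=0$ for $j\le-L$, Cauchy–Schwarz on the $L$ increments between $-L$ and $0$, together with part 2 of Lemma A2, gives

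$$J_-(W,U)\ge\frac{(U_0-U_{-L})^2}{\lambda L}+\frac{U_{-L}^2}{r}\ge\frac{U_0^2}{\lambda L+r}.\tag{8}$$

The last step uses $\min_c\{(x-c)^2/a+c^2/b\}=x^2/(a+b)$.

*Step 2: the construction.* For a constant $c$, set

$$\tilde U_j=U_j\ \ (j\ge0),\qquad\tilde U_{-j}=c+\theta_j(U_j-c)\ \ (0\le j\le L),\qquad\tilde U_{-L-j}=c\rho^j\ \ (j\ge0).$$

Then $J_+(\tilde W,\tilde U)=J_+(W,U)$. We bound the three parts of $J_-(\tilde W,\tilde U)$.

First, $\tilde W_{-j}-\tilde U_{-j}=\theta_j(W_j-U_j)-(1-\theta_j)c$ for $1\le j<L$. By convexity,

$$\sum_{j=1}^{L-1}(\tilde W_{-j}-\tilde U_{-j})^2\le\|W-U\|_+^2+c^2L/2.$$

Second, put $g_j=U_j-c$ and use the identity

$$(\theta_{j+1}g_{j+1}-\theta_jg_j)^2=\theta_j\theta_{j+1}(\Delta g_j)^2+(\theta_{j+1}-\theta_j)(\theta_{j+1}g_{j+1}^2-\theta_jg_j^2).$$

For $0\le j<L$ we have $\theta_{j+1}-\theta_j=-1/L$, so the last term telescopes. This gives

$$\sum_{j=-L}^{-1}(\Delta\tilde U_j)^2\le\|\Delta U\|_+^2+(U_0-c)^2/L.$$

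Third, the remaining terms add up to $c^2/r$, by Lemma A2.

*Step 3: comparison.* Adding the three parts and minimizing over $c$,

$$J_-(\tilde W,\tilde U)\le J_+(W,U)+\frac{U_0^2}{\lambda L+r/(1+rL/2)}.$$

Since $r^2\le\lambda$, we have $r/(1+rL/2)\ge r-r^2L/2\ge r-\lambda L/2$. The denominator is thus at least $(\lambda L+r)/2$. By (8), $J_-(\tilde W,\tilde U)\le J_+(W,U)+2J_-(W,U)$, and so $J(\tilde W,\tilde U)\le2J(W,U)$. ∎

**Proof of Proposition 3.** Let $v$ attain $V=V^*(\Sigma^1+\Sigma^2)$. For $m=1,2$, put $f^m=(I_n\otimes\Sigma^m)v$ and $b_m=\|v\|^2_{\Sigma^m}$, so that $b_1+b_2=V$.

In the first scenario the mean is zero and $u=f^1$. In the second the mean is $f^1+f^2$, which lies in $\mathcal M$ by (7), and $u=-f^2$. Both give $Y=f^1$, and their targets differ by $V$. Scenario $m$ satisfies Assumption 2 with $b_m\Sigma^m$. By the triangle and Cauchy–Schwarz inequalities,

$$V\le\sum_{m=1}^2\sqrt{R\,b_mV^*(\Sigma^m)}\le\sqrt{RV}\,\sqrt{V^*(\Sigma^1)+V^*(\Sigma^2)},$$

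which is the claim.

For the version with noise, multiply $f^1$ and $f^2$ by $\kappa$ and add the same Gaussian $\varepsilon$ to both scenarios. The data still have the same distribution. The benchmarks become $V^*(\Sigma^\varepsilon+\kappa^2b_m\Sigma^m)$. Dividing by $\kappa$ and letting $\kappa\to\infty$ gives the same inequality. ∎

**Proof of Theorem 2.** Apply Proposition 3 to $\Omega_0$ and $\lambda\Omega_1$. Put $K=\|w\|^2+\lambda\|W\|_+^2$. By (5), $V^*(\Omega_0)+V^*(\lambda\Omega_1)=K+W_0^2/L$. Part 2 of Lemma A2, applied to $x_j=W_{-j}$, gives $V^*(\Omega_0+\lambda\Omega_1)\ge K+rW_0^2$. Hence every estimator has

$$R\ge\frac{K+rW_0^2}{K+W_0^2/L}.$$

For the discounted effect, use the $\lambda$ that corresponds to the discount factor $\rho$. As $H\to\infty$ we have $W_0\to1$ and

$$K\to\frac r{1+\rho}+\frac r{\rho(1+\rho)}=\frac r\rho,$$

so the bound tends to $1+\rho$.

For the average effect, take $\lambda=3/H^2$. Then $W_0=1$, $HK\to2$ and $Hr\to\sqrt3$, so the bound tends to $1+\sqrt3/2$. The last claim follows by letting $\rho\to1$ and using Theorem 1. ∎

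**Proof of Corollary 1.** The error of $v'Y$ is normal, with standard deviation $\|v\|_{\Sigma^\varepsilon}$ and absolute mean at most $\|v\|_\Psi$. This gives coverage. The $1-a$ quantile of $|b+\sigma Z|$ is homogeneous of degree one in $(b,\sigma)$ and nondecreasing in $b\ge0$. It is at least $b$ when $a<1/2$, and hence also nondecreasing in $\sigma$. Now apply (4) to $\Psi$ and to $\Sigma^\varepsilon$. ∎

**Proof of Corollary 2.** The difference $\xi=\hat\tau_w^{\rm ref}-\hat\tau_w^{\rm GLS}$ has weights in $\mathcal M^\perp$. By (7) it is uncorrelated with $\hat\tau_w^{\rm GLS}$, and hence independent of it. Theorem 1 then gives $s^2=\|v^{\rm ref}\|^2_{\Sigma^\varepsilon}-V^*(\Sigma^\varepsilon)\le V^*(\Sigma^\varepsilon)$.

We have $\hat\tau^c_w=\hat\tau^{\rm GLS}_w+\mathrm{sign}(\xi)(|\xi|-cs)_+$. If $\delta=0$, then $\xi\sim\mathcal N(0,s^2)$, which gives the first bound. The second follows from $|\hat\tau_w^c-\hat\tau_w^{\rm ref}|\le cs$ and Theorem 1. ∎

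**Proof of Theorem 3, part 1.** By Lemma A1 we may consider a single series with at most $H$ post-treatment periods. The operator $-\Delta$ is a bijection on finitely supported sequences indexed by $j\ge0$. Let $\Phi$ be the sequence of this kind with $(-\Delta)^k\Phi=w$.

Write $\mathcal E\Phi=\tilde\Phi+\zeta$, where $\tilde\Phi$ is the part on $j\ge-M$. Given $\eta'>0$, we can choose $M$ so that $\|\zeta\|\le\eta'\|w\|$ for all $w\in\mathbb R^H$, because this space is finite-dimensional. For $L\ge L_0=M+k$, the vector $\tilde v=(-\Delta)^k\tilde\Phi$ is admissible and linear in $w$. It is orthogonal to all polynomials of degree below $k$, so the generators $pp'$ contribute nothing. We compare $\tilde v$ with any admissible $v$ at the other generators.

*Integrated noise.* For $m\le k$, Lemma A3 gives

$$(\tilde v'\Omega_m\tilde v)^{1/2}=\|\Delta^{k-m}\tilde\Phi\|\le\sqrt{R_k}\,\|\Delta^{k-m}\Phi\|_++2^k\eta'\|w\|.$$

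Counting only innovations dated $j\ge0$, we have $v'\Omega_mv\ge\|\Delta^{k-m}\Phi\|_+^2\ge4^{-m}\|w\|^2$. The ratio of standard deviations is therefore at most $\sqrt{R_k}+4^k\eta'$.

*AR(1) noise.* Let $W$ be the tail sums of $v$, and put $W^\circ=(-\Delta)^{k-1}\mathcal E\Phi$. For finitely supported $U$, let $\Xi$ solve $(-\Delta)^{k-1}\Xi=U$ on $j\ge0$, and put $U^\circ=(-\Delta)^{k-1}\mathcal E\Xi$. Apply Lemma A3 to $\Phi-\Xi$ with $l=k-1$ and to $\Xi$ with $l=k$. This gives

$$J(W^\circ,U^\circ)\le R_kJ_+(W,U)\le R_kJ(W,U).$$

Finitely supported sequences are dense in $\ell^2$, so $Q(W^\circ)\le R_kQ(W)$. Since $0\le d\le4$,

$$Q(\Delta^{k-1}\zeta)\le\frac{4^k\|\zeta\|^2}{4+\lambda},\qquad Q(W)\ge\frac{\|w\|^2}{4+\lambda}.$$

As $\sqrt Q$ is a seminorm, the ratio of standard deviations is again at most $\sqrt{R_k}+4^k\eta'$.

For small $\eta'$ we obtain $\tilde v'\Sigma\tilde v\le(R_k+\eta)\,v'\Sigma v$ at every generator, and hence on $\mathcal C_k$. ∎

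**Proof of Theorem 3, part 2.** By Lemma A4, choose $x$ with $G(x)=1$ and $G(Sx)=\mu^2$. Cutting off the minimizer gives a smooth, compactly supported $F$ on $[0,\infty)$ with initial derivatives $x$ and $\|F\|^2+\|F^{(k)}\|^2\le1+\eta'$.

For an integer $N$, put $\Phi_j=F(j/N)$ and $w=(-\Delta)^k\Phi$ for $j\ge0$, and let $H$ cover their support. Let $\Pi$ be the sum of $pp'$ over a basis of the polynomials of degree below $k$. Take

$$\Sigma^1=N^{2k-1}\Omega_0,\qquad\Sigma^2=N^{-1}\Omega_k+c\,\Pi,\qquad K_N=N^{2k-1}\|w\|^2+N^{-1}\|\Phi\|_+^2.$$

By Riemann sums, $K_N\to\|F\|^2+\|F^{(k)}\|^2$ as $N\to\infty$. Extending $\Phi$ by zero and differencing $k$ times gives an admissible vector when $L\ge k$. It shows that $V^*(\Sigma^2)\le N^{-1}\|\Phi\|_+^2$ for all $c$. With (5),

$$V^*(\Sigma^1)+V^*(\Sigma^2)\le K_N+N^{2k-1}W_0^2/L.\tag{9}$$

As $c\to\infty$, $V^*(\Sigma^1+\Sigma^2)$ increases to the minimum over admissible vectors orthogonal to the polynomials of degree below $k$. Each such vector is $(-\Delta)^k\tilde\Phi$ for a finitely supported extension $\tilde\Phi$ of $\Phi$. Its variance is $K_N+K_N^-$, where

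$$K_N^-=\sum_{j<0}\big[N^{2k-1}(\Delta^k\tilde\Phi_j)^2+N^{-1}\tilde\Phi_j^2\big].$$

Let $A$ be the Poisson transform of $a_j=\tilde\Phi_{k-1-j}$. By (6), the function $t\mapsto A(Nt)$ has initial derivatives $x^N_l=N^l\Delta^la_0$ for $l<k$, and

$$G(x^N)\le K_N^-+N^{-1}\sum_{j=0}^{k-1}\Phi_j^2.$$

The vector $x^N$ depends only on $\Phi_0,\dots,\Phi_{k-1}$ and tends to $Sx$. So $K_N^-\ge\mu^2-o(1)$ as $N\to\infty$, uniformly in $L$ and in the extension.

Now combine this with (9) in Proposition 3. Taking $\eta'$ small, then $N$ large, then $L$ large, and finally $c\to\infty$, gives $R\ge1+\mu^2-\eta$. ∎

**Proof of Proposition 4.** Apply Proposition 3 to $\Omega_0$ and $c\,pp'$ with $p_t=t$. We have $V^*(c\,pp')=0$ and $V^*(\Omega_0)=1/H+1/L$. As $c\to\infty$, $V^*(\Omega_0+c\,pp')$ tends to the variance obtained by extrapolating an OLS trend from the pre-period, which is

$$\frac1H+\frac1L+\frac{3(L+H)^2}{L(L^2-1)}.$$

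Dividing by $1/H+1/L$ gives the claim. ∎

### B.2 Proofs of Appendix Results

**Proof of Lemma A1.** *Part 1.* The regressions in step 2 have full rank by Assumption 1, and their baselines use only untreated observations. If $u=0$, backward induction over $e$ gives $\hat Y_{it}(0)=\alpha_i+X_i'\beta_t$. So the estimator is robust.

*Part 2.* Define the subspaces

$$\mathcal N_t=\Big\{x\in\mathbb R^n:\ \sum_ix_iX_i=0,\ \ x_i=0\text{ if }E_i\le t\Big\},$$

which decrease in $t$. Choose an orthonormal basis of $\mathcal N_1$ in which each vector $q$ lies either in $\mathcal N_T$ or in $\mathcal N_{e-1}\cap\mathcal N_e^\perp$ for some event date $e$. Write $e(q)=\infty$ in the first case and $e(q)=e$ in the second. A dot subscript denotes the vector over units.

For $v\in\mathcal V$ we have $v_{\cdot t}\in\mathcal N_1$, so $v_{\cdot t}=\sum_qv^q_t\,q$. Each $v^q\in\mathbb R^T$ is a contrast, and

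$$\|v\|_\Sigma^2=\sum_q(v^q)'\Sigma v^q.\tag{10}$$

If $t<e(q)$, then $q$ is supported on untreated units, so $q'\hat Y_{\cdot t}(0)=q'Y_{\cdot t}$.

If $t\ge e=e(q)$, then $q$ is supported on units with $E_i\ge e$. On those units, $\hat Y_{it}(0)-B_i(e,t)$ equals $X_i'\hat\gamma_{et}$ plus the OLS residual from step 2, which we set to zero for units with $E_i\le e$. This residual vector lies in $\mathcal N_e$. Since $q$ is orthogonal to the covariates and to $\mathcal N_e$, we get $q'\hat Y_{\cdot t}(0)=q'B_\cdot(e,t)$.

The array $Y-\hat Y(0)$ is supported on treated observations, where $v=w$. The estimator therefore equals

$$\sum_t v_{\cdot t}'\big(Y_{\cdot t}-\hat Y_{\cdot t}(0)\big)=\sum_q\sum_{t\ge e(q)}v_t^q\,\big(q'Y_{\cdot t}-q'B_\cdot(e(q),t)\big).$$

Its $q$th coordinate is zero if $e(q)=\infty$. Otherwise it is the admissible vector that the baseline assigns to the weights $(v^q_t)_{t\ge e(q)}$. The vector $v^q$ is admissible for the same weights. Applying the hypothesis to each coordinate and summing by (10) proves part 2.

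*Part 3.* Let $g_i=1/n_1$ for treated units and $g_i=-1/n_0$ for controls, so that $\|g\|^2=1/n_1+1/n_0$. For admissible $\bar v$, the array $g_i\bar v_t$ is robust, which gives the upper bound. Conversely, $q=g/\|g\|$ can be taken as a basis vector. For every $v\in\mathcal V$, the vector $v^q/\|g\|$ is admissible, and (10) gives the lower bound. ∎

**Proof of Lemma A2.** For part 1, use Parseval's identity and minimize $|\hat W-\hat U|^2+(d/\lambda)|\hat U|^2$ at each frequency. For part 2, sum over $j\ge0$ the identity

$$(\Delta x_j)^2+\lambda x_{j+1}^2=\rho^{-1}(x_{j+1}-\rho x_j)^2+r(x_j^2-x_{j+1}^2).$$

The second form follows from $1+r/\lambda=1/r$. ∎

In the last two proofs, $\mathrm i$ is the imaginary unit and $y_l=e^{\mathrm i\pi(l+1/2)/k}$ for $l=0,\dots,k-1$. These points lie in the upper half-plane and satisfy

$$\frac{\mathrm i}{y_l-\bar y_m}=\tfrac12\,e^{-\mathrm i\pi(l-m)/2k}\,P_{lm}.\tag{11}$$

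Up to a positive constant, the left side is the Gram matrix of the reproducing kernels of the Hardy space at these points. In particular, $P$ is positive definite.

**Proof of Lemma A3.** *Step 1: a multiplier.* We use Pick's theorem (Garnett 2007, Theorem I.2.2, transferred to the half-plane). It states that if the matrix with entries $\mathrm i(\mu^2-s_l\bar s_m)/(y_l-\bar y_m)$ is positive semidefinite, then some rational function takes the values $s_l$ at the points $y_l$ and is bounded by $\mu$ on the closed upper half-plane.

For $s_l=(-1)^l$, equation (11) turns this condition into $\mu^2P\succeq SPS$, which holds by the definition of $R_k$. Compose the rational function with $z\mapsto e^{\mathrm i\pi(z+1/2)/k}$. The result $g$ is holomorphic near the strip $-\frac12\le\mathrm{Re}\,z\le k-\frac12$, satisfies $|g|\le\mu$ on the strip, and has $g(l)=(-1)^l$ for $l=0,\dots,k-1$.

*Step 2: reflecting a function.* Let $A$ be the Poisson transform of $a$. Its Mellin transform is

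$$M(z)=\int_0^\infty t^{-z-1}A(t)\,\mathrm dt=\sum_ja_j\,\Gamma(j-z)/j!.$$

This function is meromorphic, has at most simple poles at $0,1,2,\dots$, and decays exponentially in vertical strips. Define

$$\tilde A(t)=\frac1{2\pi\mathrm i}\int_{\mathrm{Re}\,z=-1/2}g(z)M(z)\,t^z\,\mathrm dz,\qquad t>0.$$

With $g$ replaced by $1$, the same formula returns $A$.

Differentiating $l\le k$ times replaces $t^z$ by $z(z-1)\cdots(z-l+1)\,t^{z-l}$. This cancels the poles below $l$, so the contour can be moved to $\mathrm{Re}\,z=l-\frac12$. Plancherel's theorem on that line gives

$$\|\tilde A^{(l)}\|\le\mu\|A^{(l)}\|.$$

For $l<k$, move the contour further to $\mathrm{Re}\,z=l+\frac12$. The pole at $z=l$ contributes $g(l)$ times its contribution to $A^{(l)}$, and the remaining integral is $O(t^{1/2})$. Hence $\tilde A^{(l)}(0+)=(-1)^lA^{(l)}(0)$. Both properties are preserved when we replace $\tilde A$ by its real part, which we do.

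*Step 3: returning to sequences.* For $j\ge0$ and $l\le k$, define $b^l_j=(-1)^l\int\tilde A^{(l)}p_j$, and set $(\mathcal Ea)_{-1-j}=b_j^0$. For $l<k$, integration by parts and (6) give

$$b_0^{l+1}=\Delta^la_0-b_0^l,\qquad b_j^{l+1}=b_{j-1}^l-b_j^l\quad(j\ge1).$$

By induction on $l$, $(\Delta^l\mathcal Ea)_{-1-j}=b_j^l$. Jensen's inequality, Step 2 and (6) then yield

$$\sum_{j\ge0}(b_j^l)^2\le\|\tilde A^{(l)}\|^2\le\mu^2\|\Delta^la\|_+^2.$$

Adding the terms with $j\ge0$ gives the factor $1+\mu^2=R_k$. ∎

**Proof of Lemma A4.** We allow complex $F$ and $x$. This does not change the maximum, since the objective is additive over real and imaginary parts.

Put $\phi_l=\pi(2l+1-k)/2k$ for $l=0,\dots,k-1$, and consider

$$F(t)=\sum_lc_l\,e^{\mathrm i\phi_l/2}\exp(-e^{\mathrm i\phi_l}t),\qquad C(y)=\sum_lc_ly^l.$$

These are the decaying solutions of $(-1)^kF^{(2k)}+F=0$. By integration by parts, each is the minimizer for its own initial derivatives. Those derivatives are

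$$F^{(l)}(0)=(-1)^le^{\mathrm i\phi_0(l+1/2)}\,C(y_l),\qquad l<k,$$

so every $x$ arises from exactly one $C$.

We have $e^{\mathrm i\phi_l}+e^{-\mathrm i\phi_m}=2e^{\mathrm i(\phi_l-\phi_m)/2}/P_{lm}$ and $e^{\mathrm ik(\phi_l-\phi_m)}=(-1)^{l+m}$. Also $\int_0^\infty y^{l+m}(1+y^{2k})^{-1}\mathrm dy=\pi P_{lm}/2k$. Therefore

$$\|F\|^2+\|F^{(k)}\|^2=\frac12\sum_{l,m}c_l\bar c_m\big(1+(-1)^{l+m}\big)P_{lm}=\frac k\pi\int_{\mathbb R}\frac{|C(y)|^2}{1+y^{2k}}\,\mathrm dy.$$

On the real line, $1+y^{2k}=|\prod_l(y-\bar y_l)|^2$. The last integral is thus the squared Hardy norm of $f=C/\prod_l(y-\bar y_l)$. By partial fractions, $f$ lies in the span of the reproducing kernels at the points $y_l$. Its squared norm is then the quadratic form of the inverse Gram matrix in the values $f(y_l)$.

Each $f(y_l)$ is a fixed nonzero multiple of $x_l$. By (11), it follows that $G(x)=(\Lambda x)^*P^{-1}(\Lambda x)$ for an invertible diagonal matrix $\Lambda$. Since $\Lambda$ commutes with $S$, the maximum of $G(Sx)/G(x)$ is the smallest $\kappa$ with $SP^{-1}S\preceq\kappa P^{-1}$. Inverting and conjugating by $S$, this is the smallest $\kappa$ with $SPS\preceq\kappa P$, which is $\mu^2$. ∎
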